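\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\av}{av}
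\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A rigid body in a heat conducting gas]{Critical Regularity for the Motion of a Rigid Body in a Compressible Navier--Stokes--Fourier Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a thermally insulated rigid body moving in a viscous heat conducting gas inside a bounded container. We prove existence and uniqueness for data of scaling-critical regularity, locally in time for large data and globally near equilibrium. The density may be any positive function in $B^{3/r}_{r,1}$ with $r<\infty$, in particular any positive H\"older function. The velocity may lie in $L^{3,1}$ and the temperature in $L^{3/2,1}$. Stability fails if these spaces are replaced, one at a time, by $C^0$, $L^{3,s}$ or $L^{3/2,s}$ with $s>1$. We also show that the $L^p$-$L^q$ regularity obtained by Haak, Maity, Takahashi and Tucsnak for $p>2$, $q>3$ extends to $2/p+3/q\le2$ and fails beyond. The proofs rest on maximal $L^1$-regularity in Lagrangian variables.
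\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and Main Results}

\section{Introduction}

This paper asks how rough the initial state may be when an insulated rigid body moves freely in a viscous, heat conducting ideal gas, in a bounded three-dimensional container. Haak, Maity, Takahashi and Tucsnak \cite{HMTT} constructed unique strong solutions, locally in time and globally near equilibrium, for
\begin{equation}\label{old}
\rho_0\in W^{1,q},\qquad u_0,\vt_0\in B^{2-2/p}_{q,p},\qquad p>2,\quad q>3,
\end{equation}
under compatibility conditions at the boundary. The fluid equations are invariant under
$$(\rho,u,\vt)(t,x)\mapsto(\rho,\lambda u,\lambda^2\vt)(\lambda^2t,\lambda x).$$
Hypothesis \eqref{old} exceeds the invariant level by more than one derivative for the velocity and more than two for the temperature. We close this gap.

For a body in a barotropic gas, weak solutions were built in \cite{DE,Fe} and strong solutions in \cite{BG,HM}. For the heat conducting problem we know of no result below \eqref{old}. More is known without the body. In a bounded domain, Abbatiello, Basari\'c, Chaudhuri and Feireisl \cite{ABCF} have local $L^p$-$L^q$ solutions for $q>3$ and $2/p+3/q<2$. Critical spaces for heat conducting gases in the whole space go back to Danchin \cite{Da}. Chikami and Danchin \cite{CD} enlarged the range of exponents by prescribing the total energy instead of the temperature; compare the ill-posedness results of \cite{CMZ}. Recent whole-space results allow vacuum \cite{DK} or striated discontinuous densities \cite{FM}. In bounded domains, Danchin and Tolksdorf \cite{DT} solved the \emph{barotropic} system in $B^{3/r}_{r,1}\times B^{3/r-1}_{r,1}$ for $2<r<6$; see \cite{KS} for other domains and \cite{BrG} for an incompressible fluid bounded by a shell.

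Our contributions are the following.
\begin{itemize}
\item We solve the coupled problem for critical data, without compatibility conditions. The density may lie in $B^{3/r}_{r,1}$ for \emph{every} finite $r$, and global existence needs smallness in critical norms only. The proofs also apply with no body, and to our knowledge the result is new in that case too.
\item We show that stability is lost at the next step in each of the three unknowns. For the density the cause is the no-slip wall. Related obstructions are due to Wang \cite{Wa}, for density jumps meeting the wall of a disk, and to Do and Khai \cite{DK}, for Besov summability indices in the whole space.
\item We find the sharp condition on $(p,q)$ under which solutions have the regularity of \cite{HMTT}.
\end{itemize}
Vacuum, discontinuous densities and large global solutions are not treated.

Several ideas are borrowed. The rotating Lagrangian frame, the cascade for the linear problem and the proof of stability by a Fredholm alternative come from \cite{HMTT}. The use of the total energy comes from \cite{CD}. Maximal $L^1$-regularity is the theory of Da Prato and Grisvard \cite{DG}, applied in bounded domains as in \cite{DT}. Keeping a rough density inside the generator follows Xu \cite{Xu}, and unequal exponents for density and velocity appear in Haspot \cite{Ha}. Smoothing in time uses Angenent's parameter trick \cite{An}. The obstacle to combining them is that, for large $r$, the Besov regularity of the stress is too weak to estimate the energy flux. We overcome it by carrying along a second critical norm, of Lebesgue type.

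Section \ref{s:main} states the results and Section \ref{s:not} collects the tools. Part 2 treats local existence and Part 3 global existence. Part 4 contains the counterexamples and the return to the $L^p$-$L^q$ class.

\section{Statement of the Results}\label{s:main}

Let $\Omega$ and $S\Subset\Omega$ be smooth bounded domains of $\R^3$ such that $F=\Omega\setminus\overline S$ is connected, and put $d_0=\operatorname{dist}(S,\partial\Omega)$. The body has mass $M>0$, a positive definite inertia matrix $J$, and initial centre of mass $0$. At time $t$ it occupies $S(t)=\xi(t)+Q(t)S$, and the gas fills $F(t)=\Omega\setminus\overline{S(t)}$. We record the velocities $z=(\ell,\omega)$ of the body in its own frame:
$$\dot\xi=Q\ell,\qquad \dot Q=Q[\omega],\qquad \xi(0)=0,\quad Q(0)=I,\qquad [\omega]y=\omega\times y.$$
Write $D_t$ for the material derivative and $n$ for the outer normal to the fluid. The equations are
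\begin{equation}\label{NSF}
\left\{\begin{aligned}
&D_t\rho+\rho\dv u=0,\quad \rho D_tu=\dv\sigma,\quad c_v\rho D_t\vt=\kappa\Delta\vt+\sigma:\nabla u&&\text{in }F(t),\\
&M\ddot\xi=-\int_{\partial S(t)}\sigma n,\qquad \frac{d}{dt}(QJ\omega)=-\int_{\partial S(t)}(x-\xi)\times\sigma n,\\
&u=\dot\xi+Q\omega\times(x-\xi)\ \text{ on }\partial S(t),\qquad u=0\ \text{ on }\partial\Omega,\qquad\partial_n\vt=0&&\text{on }\partial F(t).
\end{aligned}\right.
\end{equation}
Here $\sigma=\bS(\nabla u)-R\rho\vt I$ and $\bS(H)=\mu(H+H^\top)+\alpha(\operatorname{tr}H)I$. The constants $\mu$, $\alpha+\frac23\mu$, $\kappa$, $c_v$, $R$ are positive. We set $\MM z=(M\ell,J\omega)$.

Function spaces are taken on $F$ unless otherwise indicated. For $3<s<\infty$ let
$$\B^k_s=B^{k+3/s}_{s,1}\quad(k=-1,0,1),\qquad \B^{-2}_s=(1-\Delta_N)\B^0_s,$$
where $\Delta_N$ is the Neumann Laplacian, extended to $L^s$ by transposition. Throughout, the exponents $m$ and $r$ satisfy
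\begin{equation}\label{mr}
3<m<6,\qquad m\le r<\infty,\qquad \frac1m+\frac1r>\frac13 .
\end{equation}
Every $r>3$ is allowed, by taking $m$ close to $3$. We prescribe the initial density, momentum and energy density,
$$\rho_0,\qquad j_0=\rho_0u_0,\qquad\mathcal E_0=\rho_0\big(c_v\vt_0+\tfrac12|u_0|^2\big),$$
together with $z(0)=z_0$. Only the following is assumed:
\begin{equation}\label{data}
\rho_0\in\B^0_r,\quad \min\rho_0>0,\qquad j_0\in\B^{-1}_m,\qquad\mathcal E_0\in\B^{-2}_m,\qquad z_0\in\R^6 .
\end{equation}
The class of solutions is given in Lagrangian variables in Definition \ref{def}.

\begin{thm}\label{t:loc}
For any data \eqref{data} there is $T>0$ such that \eqref{NSF} has a unique solution on $(0,T)$. Its density is bounded above and away from zero, and $\operatorname{dist}(S(t),\partial\Omega)\ge d_0/2$.

For $0<t<T$ the Lagrangian unknowns and the motion of the body are real analytic in time. Moreover $u(t)\in C^1(\overline{F(t)})$, $\dv\sigma(t)$ is continuous, $\vt(t)\in W^{2,s}(F(t))$ for all $s<\infty$, and \eqref{NSF} holds almost everywhere.
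\end{thm}

\begin{thm}\label{t:glob}
Let $\rho_*,\vt_*>0$. There are $\delta_0,\eta,C>0$ such that the solution of Theorem \ref{t:loc} is global whenever
\begin{equation}\label{small}
\delta:=\|\rho_0-\rho_*\|_{\B^0_r}+\|j_0\|_{\B^{-1}_m}+\|\mathcal E_0-c_v\rho_*\vt_*\|_{\B^{-2}_m}+|z_0|\le\delta_0 .
\end{equation}
Define $\bar\rho$ and $\bar\vt$ by
\begin{equation}\label{bars}
\bar\rho\,|F|=\int_F\rho_0,\qquad c_v\bar\vt\int_F\rho_0=\langle\mathcal E_0,1\rangle+\tfrac12\MM z_0\cdot z_0 .
\end{equation}
Then $\operatorname{dist}(S(t),\partial\Omega)\ge d_0/2$ for all $t$, and
\begin{align*}
\|\rho(t)-\bar\rho\|_{L^\infty(F(t))}+|z(t)|&\le C\delta e^{-\eta t}\qquad(t\ge0),\\
\|u(t)\|_{W^{1,\infty}(F(t))}+\|\vt(t)-\bar\vt\|_{L^\infty(F(t))}&\le C\delta e^{-\eta t}\qquad(t\ge1).
\end{align*}
\end{thm}

In terms of velocity and temperature, the Lorentz spaces give a simple special case.

\begin{cor}\label{c:lor}
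Let $3<r<\infty$ and
$$\rho_0\in B^{3/r}_{r,1},\quad\min\rho_0>0,\qquad u_0\in L^{3,1},\qquad\vt_0\in L^{3/2,1},\qquad z_0\in\R^6 .$$
Then Theorem \ref{t:loc} applies. In Lagrangian variables, as $t\to0$, the velocity tends to $u_0$ in $L^2$, and $\rho_0$ times the temperature tends to $\rho_0\vt_0$ in distributions. Theorem \ref{t:glob} applies as soon as
$$\|\rho_0-\rho_*\|_{B^{3/r}_{r,1}}+\|u_0\|_{L^{3,1}}+\|\vt_0-\vt_*\|_{L^{3/2,1}}+|z_0|$$
is small enough.
\end{cor}

One would like to reach the plainer critical spaces $C^0\times L^3\times L^{3/2}$. Stability is false there, for each component separately.

\begin{thm}\label{t:sharp}
Let $\rho_*,\vt_*>0$ and $s>1$. In each of the three cases below there are $t_*,c_*>0$ and a sequence of smooth data satisfying \eqref{small}, with $z_0=0$ and $\vt_0\ge\vt_*$, whose solutions obey $\|\rho(t_*)-\rho_*\|_{L^\infty(F(t_*))}\ge c_*$:
\begin{enumerate}
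\item[(a)] $u_0=0$, $\vt_0=\vt_*$ and $\|\rho_0-\rho_*\|_{L^\infty}\to0$;
\item[(b)] $\rho_0=\rho_*$, $\vt_0=\vt_*$ and $\|u_0\|_{L^{3,s}}\to0$;
\item[(c)] $\rho_0=\rho_*$, $u_0=0$ and $\|\vt_0-\vt_*\|_{L^{3/2,s}}\to0$.
\end{enumerate}
\end{thm}

This is a failure of continuous dependence. We make no claim of non-existence in the larger spaces.

Finally let $1<p<\infty$ and $3<q<\infty$. By \emph{$(p,q)$-data} we mean data with $0<\rho_0\in W^{1,q}$ and $u_0,\vt_0\in B^{2-2/p}_{q,p}$ that satisfy the boundary conditions in \eqref{NSF} whenever the traces exist. Corollary \ref{c:lor} covers all such data. A solution is \emph{$(p,q)$-strong} if, in Lagrangian variables,
$$\rho\in W^{1,p}(0,T;W^{1,q}),\qquad u,\vt\in L^p(0,T;W^{2,q})\cap W^{1,p}(0,T;L^q),\qquad z\in W^{1,p}(0,T).$$

\begin{thm}\label{t:pq}
\begin{enumerate}
\item[(i)] Assume $\frac2p+\frac3q\le2$ and, as in \cite{HMTT}, $\frac1p+\frac1{2q}\ne\frac12$. The solution issued from $(p,q)$-data is $(p,q)$-strong for small $T$. There is $\delta_1>0$, depending on $q$ but not on the data, such that if also $\delta\le\delta_1$ in \eqref{small}, then the solution is $(p,q)$-strong for all $T$. In that case $(\rho-\bar\rho,u,\vt-\bar\vt)$ decays exponentially in $W^{1,q}\times W^{2,q}\times W^{2,q}$.
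\item[(ii)] If $\frac2p+\frac3q>2$, there are $(p,q)$-data arbitrarily close to equilibrium for which no $(p,q)$-strong solution exists on any interval $(0,T)$.
\end{enumerate}
\end{thm}

Thus the global strong solutions of \cite{HMTT} exist for data that may be arbitrarily large in the norms of \eqref{old}. The existence proofs have four steps.
\begin{itemize}
\item \textbf{Step 1.} Write the balance laws on $F$, with the energy as unknown.
\item \textbf{Step 2.} Prove maximal $L^1$-regularity for the linear part, together with an estimate in Lebesgue norms.
\item \textbf{Step 3.} Close a contraction in the intersection of these norms.
\item \textbf{Step 4.} Prove smoothing in time and recover the temperature equation.
\end{itemize}

\section{Notation and Tools}\label{s:not}

We write $\av f$ for the mean of $f$ over $F$, and a subscript $\sharp$ for subspaces of mean zero. Put $W^{2,s}_D=W^{2,s}\cap W^{1,s}_0$ and $\B^1_{s,D}=\B^1_s\cap W^{1,s}_0$, and let $W^{2,s}_N$ be the domain of $\Delta_N$ in $L^s$. Define
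$$Lw=-\dv\bS(\nabla w)=-\mu\Delta w-(\mu+\alpha)\nabla\dv w,\qquad L_N=\frac{\kappa}{c_v}(1-\Delta_N),$$
and let $L_D$ be $L$ with Dirichlet conditions. Fix $\chi_S\in C_c^\infty(\Omega)$ equal to $1$ near $\overline S$, and put $\Lambda z=\chi_S(y)(\ell+\omega\times y)$. The exponents $a\in(1,2)$ and $b\in(4,\infty)$ are given by
$$\frac1a=1-\frac3{2m},\qquad\frac1b=\frac12-\frac3{2m}=\frac1a-\frac12 .$$
We abbreviate $L^k(0,T;Y)$ to $L^kY$. The following standard facts are used.

\smallskip
\textbf{(P1)} \cite{Tr,BCD}. One has $\B^k_m\subset\B^k_r$ for $k=-1,0,1$. The space $\B^0_s$ is a Banach algebra embedded in $C(\overline F)$. It contains $W^{1,q}$ for $q>3$ and $C^{0,\beta}$ for $\beta>3/s$. Moreover
\begin{gather*}
\B^{-1}_s=(W^{-1,s},L^s)_{\frac3s,1},\qquad \B^0_s=(L^s,W^{1,s})_{\frac3s,1}=(L^s,W^{2,s}_N)_{\frac3{2s},1},\\
W^{1,s}_0=[L^s,W^{2,s}_D]_{\frac12},\qquad \B^1_{s,D}=(W^{1,s}_0,W^{2,s}_D)_{\frac3s,1}=(L^s,W^{2,s}_D)_{\frac12+\frac3{2s},1}.
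\end{gather*}

\textbf{(P2)} Multiplication maps $\B^0_r\times\B^{-1}_m$ into $\B^{-1}_m$. This follows from Bony's decomposition \cite[Chapter 2]{BCD} after extension to $\R^3$. The paraproducts are bounded because $m\le r$. The remainder is bounded because $3/r+3/m-1>0$.

\smallskip
\textbf{(P3)} One has $L^{3,1}\subset\B^{-1}_m$ and $L^{3/2,1}\subset\B^{-2}_m$. To see this, interpolate $L^s\subset B^{3/m-3/s}_{m,\infty}$ for $s$ on both sides of $3$, and $W^{2,s}\subset B^{2+3/m-3/s}_{m,\infty}$ for $s$ on both sides of $3/2$. Also $(W^{1,m'})'=(1-\Delta_N)W^{1,m}\subset\B^{-2}_m$. In particular $\B^{-2}_m$ contains $L^m$ and the surface measures $h\,\delta_{\partial S}$ with $h\in L^m(\partial S)$.

Define the divergence with zero boundary flux by $\langle\Div g,\varphi\rangle=-\int_Fg\cdot\nabla\varphi$. Then $\Delta_N=\Div\nabla$, and
$$\Div:\B^{-1}_m\to\B^{-2}_m\quad\text{is bounded.}$$
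Indeed $(1-\Delta_N)^{-1}\Div$ maps $L^m$ to $W^{1,m}$ and, by duality, $(W^{1,m'})'$ to $L^m$. Since $1/m-1<3/m-1<0$, extension by zero is bounded on $\B^{-1}_m$ \cite{Tr}, and therefore $\B^{-1}_m=((W^{1,m'})',L^m)_{3/m,1}$.

\smallskip
\textbf{(P4)} Let $1<s<\infty$ and $\re\beta>-\mu$. The operator $-\mu\Delta-\beta\nabla\dv$ is an isomorphism $W^{2,s}_D\to L^s$ \cite[Section 3]{DT}. By duality and interpolation it is also one from $W^{1,s}_0$ onto $W^{-1,s}$. For $\bar\rho,\bar\vt>0$ and $\re\lambda\ge0$ put
$$\mathcal S_\lambda(\zeta,w)=(\lambda\zeta+\bar\rho\dv w,\ L_Dw+R\bar\vt\nabla\zeta).$$
This is an isomorphism $L^s_\sharp\times W^{1,s}_0\to L^s_\sharp\times W^{-1,s}$ and $W^{1,s}_\sharp\times W^{2,s}_D\to W^{1,s}_\sharp\times L^s$. For $\lambda\neq0$, eliminate $\zeta$ and take $\beta=\mu+\alpha+R\bar\rho\bar\vt/\lambda$. For $\lambda=0$, use Cattabriga's theorem for the Stokes system \cite[Chapter IV]{Ga}. By (P1), $L_D:\B^1_{s,D}\to\B^{-1}_s$ is an isomorphism for $s>3$, and $\mathcal S_\lambda:\B^0_r\times\B^1_{r,D}\to\B^0_r\times\B^{-1}_r$ is Fredholm of index zero.

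\smallskip
\textbf{(P5)} Let $\rho_0\in C(\overline F)$ be positive, and let $A=\rho_0^{-1}L_D$ or $A=\rho_0^{-1}L_N$. For $1<s,k<\infty$, the operator $-A$ generates an exponentially stable analytic semigroup on $L^s$, and $A$ has maximal $L^k$-regularity on $(0,\infty)$. After a shift this is \cite[Theorem 8.2]{DHP1}. The shift is unnecessary because $A$ has compact resolvent and is positive and self-adjoint in $L^2(\rho_0\,dy)$. By a Neumann series, the bounds are uniform when $\|\rho_0-\rho_*\|_{L^\infty}$ is small.

\part{Local Existence and Uniqueness}

\section{The Problem in Lagrangian Variables}\label{s:lag}

Let $X$ be the flow of $u$, and put $w=Q^\top u\circ X$, $\theta=\vt\circ X$ and $G=Q^\top\nabla X$. Then
\begin{equation}\label{G}
X=y+\int_0^tQw,\qquad\partial_tG=\nabla w-[\omega]G,\quad G(0)=I,\qquad\rho\circ X=\frac{\rho_0}{\det G}.
\end{equation}
Introduce
\begin{gather*}
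\mathsf a(G)H=\bS(HG^{-1})\Cof G,\qquad\Pi=\mathsf a(G)\nabla w-R\rho_0\theta G^{-\top},\qquad K=\kappa(\det G)G^{-1}G^{-\top},\\
\mathcal RH=\Big(\int_{\partial S}Hn,\ \int_{\partial S}y\times Hn\Big),\qquad\Gamma(z)=(M\omega\times\ell,\ \omega\times J\omega).
\end{gather*}
The Piola stress is $Q\Pi$. With the temperature equation replaced by the balance of total energy, \eqref{NSF} becomes
\begin{equation}\label{lag}
\left\{\begin{aligned}
&\partial_t(\rho_0w)+\rho_0\,\omega\times w=\dv\Pi,\qquad w=\Lambda z\ \text{ on }\partial F,\\
&\partial_t\big(\rho_0(c_v\theta+\tfrac12|w|^2)\big)=\Div(K\nabla\theta+\Pi^\top w)+(w\cdot\Pi n)\,\delta_{\partial S},\\
&\MM\dot z+\Gamma(z)+\mathcal R\Pi=0 .
\end{aligned}\right.
\end{equation}

\begin{defin}\label{def}
A solution on a bounded interval $(0,T)$ is a triple
$$w\in L^1\B^1_r\cap L^aW^{1,m}\cap L^bL^m,\qquad\theta\in L^1\B^0_m\cap L^aL^m,\qquad z\in W^{1,1}(0,T)$$
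with two properties. First, each $X(t)$ is a $C^1$ diffeomorphism of $\overline F$ onto $\overline{F(t)}$. Second, the equations \eqref{lag} hold in $\B^{-1}_r$, $\B^{-2}_m$ and $\R^6$, with initial values $j_0$, $\mathcal E_0$ and $z_0$. A global solution is one which is a solution on every bounded interval.
\end{defin}

The estimates of Section \ref{s:nl} show that every term in \eqref{lag} is integrable in time with values in these spaces.

We prepare the local and global problems together, using parameters $\bar\rho,\bar\vt,\gamma,\eta$ in one of two regimes:
\begin{itemize}
\item[(L)] $\bar\rho=\bar\vt=\gamma=\eta=0$ and $T\le1$;
\item[(G)] $\bar\rho,\bar\vt$ are given by \eqref{bars}, $\gamma=1$, $\eta>0$ is chosen in Section \ref{s:stab}, and $T\le\infty$.
\end{itemize}
Put $\bar P=R\bar\rho\bar\vt$. The unknown is $U=(\zeta,w,E,z)$, where
$$\zeta=\rho_0-\bar\rho\det G,\qquad \phi=\theta-\bar\vt,\qquad E=c_v\phi+\tfrac12|w|^2 .$$
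Treating $\zeta$ as independent, and with $\phi=(E-\frac12|w|^2)/c_v$, define
$$\Sigma=\mathsf a(G)\nabla w-R(\rho_0\phi+\bar\vt\zeta)G^{-\top},\qquad\Sigma_0=\bS(\nabla w)-R\Big(\frac{\rho_0E}{c_v}+\bar\vt\zeta\Big)I .$$
Let
\begin{gather*}
\D=\{U\in\B^0_r\times\B^1_r\times\B^0_m\times\R^6:\ w^\circ:=w-\Lambda z\in\B^1_{r,D}\},\\
\X=\B^0_r\times\B^{-1}_r\times\B^{-2}_m\times\R^6 .
\end{gather*}
The operators $\M,\cL:\D\to\X$ are $\M U=(\zeta,\rho_0w,\rho_0E,\MM z)$ and
$$\cL U=\Big(\bar\rho\dv w+\gamma\av\zeta,\ -\dv\Sigma_0,\ -\frac\kappa{c_v}\Delta_NE+\bar P\dv w+\gamma\av(\rho_0E),\ \mathcal R\Sigma_0\Big).$$
We solve
\begin{equation}\label{abs}
\partial_t\M U+\cL U=\N(U),\qquad\M U(0)=x_0:=(\rho_0-\bar\rho,\ j_0,\ \mathcal E_0-c_v\bar\vt\rho_0,\ \MM z_0),
\end{equation}
where $G$ is computed from \eqref{G} and
\begin{align*}
\N_1&=\bar\rho\,(I-\Cof G):\nabla w,\qquad\N_2=\dv(\Sigma-\Sigma_0)-\rho_0\,\omega\times w,\\
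\N_3&=\Div\Big((K-\kappa I)\nabla\phi-\frac{\kappa}{2c_v}\nabla|w|^2+\Sigma^\top w\Big)+(w\cdot\Sigma n)\,\delta_{\partial S}\\
&\qquad+\bar P(I-\Cof G):\nabla w-\frac{\gamma}{2|F|}\MM z\cdot z,\\
\N_4&=-\mathcal R(\Sigma-\Sigma_0)-\Gamma(z).
\end{align*}
The terms with $\gamma$ are artificial. They remove the zero eigenvalues due to the conservation of mass and energy.

The norms that we use are the following, each time norm carrying the weight $e^{\eta t}$:
\begin{gather*}
[U]_T=\|U\|_{L^1\D}+\|(\zeta,E)\|_{L^aL^m}+\|w\|_{L^aW^{1,m}}+\|w\|_{L^bL^m},\qquad\|U\|_{\EE_T}=[U]_T+\|z\|_{L^\infty},\\
\|f\|_{\FF_T}=\|f\|_{L^1\X}+\|f_2\|_{L^aW^{-1,m}+L^1L^m},\qquad\ZZ_T=L^1\B^0_r\cap L^aL^m .
\end{gather*}

\begin{lem}\label{l:eq}
Every solution in the sense of Definition \ref{def} yields a solution $U\in\EE_T$ of \eqref{abs}. The converse holds if $[U]_T$ is small, and then $\operatorname{dist}(S(t),\partial\Omega)\ge d_0/2$.
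\end{lem}

\begin{proof}
The classes for $\theta$ and $E$ correspond, by \eqref{sq} below. The matrix $G$ is the gradient of a $C^1$ map and is the identity on vectors tangent to $\partial S$. Hence $\dv\Cof G=0$ and $(\Cof G)n=n$ on $\partial S$. Consequently $\mathcal R\Cof G=0$ and
\begin{gather*}
\Div\big((\Cof G)^\top w\big)+(w\cdot(\Cof G)n)\,\delta_{\partial S}=\Cof G:\nabla w=\partial_t\det G,\\
\int_F\Cof G:\nabla w=\int_{\partial S}w\cdot n=0 .
\end{gather*}
If $\zeta=\rho_0-\bar\rho\det G$, then $\Sigma=\Pi+\bar P\Cof G$. So \eqref{abs} is \eqref{lag}, except for the extra terms $\gamma\av\zeta$ and $\gamma\mathcal H/|F|$, where $\mathcal H=\int_F\rho_0E+\frac12\MM z\cdot z$.

In regime (G), both $\av\zeta$ and $\mathcal H$ vanish initially, by \eqref{bars}. Integrate the first and third equations over $F$, and use $z\cdot\mathcal R\Sigma=\int_{\partial S}w\cdot\Sigma n$ and $z\cdot\Gamma(z)=0$. Both quantities are then seen to solve $y'=0$ under \eqref{lag} and $y'=-\gamma y$ under \eqref{abs}. So the extra terms vanish in both cases. The first equation of \eqref{abs} then gives $\zeta=\rho_0-\bar\rho\det G$.

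Finally, extend $X(t)$ by $\xi+Qy$ in $S$ and by the identity outside $\Omega$. If $[U]_T$ is small, the extension differs from the identity by a map with Lipschitz constant at most $1/2$. It is therefore a homeomorphism of $\R^3$ that sends $F$ onto $F(t)$ and shrinks no distance by more than a factor $2$.
\end{proof}

The next result is the core of Theorem \ref{t:loc}. Its proof uses Proposition \ref{p:lin} and Proposition \ref{p:nl}, which are established in the two following sections.

\begin{thm}\label{t:fix}
In regime {\rm(L)} there is $T>0$ such that \eqref{abs} has a unique solution in $\EE_T$, and $[U]_T$ can be made arbitrarily small.
\end{thm}

\begin{proof}
Let $\Phi(U)$ solve the linear problem with initial value $x_0$ and source $\N(U)$. Put $U^*=\Phi(0)$ and $C_0=1+\|z^*\|_{L^\infty(0,1)}$. Take $\ep\le\min(1,\ep_0/2)$ with $3C_LC_N\ep\le1/4$. Then take $T$ so small that $[U^*]_T<\ep$ and $\varpi(T)C_0\le\ep$. On the convex open set
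$$\mathcal O=\{U\in\EE_T:\ [U]_T<2\ep,\ \|z\|_{L^\infty}<C_0\}$$
the two propositions give $\|D\Phi\|\le1/4$ and $\|\Phi(U)-U^*\|_{\EE_T}\le\ep/2$. So $\Phi$ is a contraction of the closed ball of centre $U^*$ and radius $\ep/2$, and has a fixed point $U\in\mathcal O$.

Let $U'$ be another solution, and let $[0,t_1]$ be the largest interval on which it agrees with $U$. Suppose $t_1$ is not the end of their common interval. Since $t\mapsto[U']_t$ and $z'$ are continuous, both solutions satisfy the inequalities defining $\mathcal O$ on some $(0,t_2)$ with $t_2>t_1$. The bound on $D\Phi$ holds there too, so they agree on $(0,t_2)$. This is a contradiction.
\end{proof}

\section{Maximal $L^1$-Regularity for the Linear Problem}\label{s:lin}

We begin with the uncoupled equation
\begin{equation}\label{model}
\partial_t(\rho_0v)+L_\bullet v=f,\qquad(\rho_0v)(0)=x,
\end{equation}
in one of the two settings
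\begin{align*}
&L_\bullet=L_D,&&s\in\{m,r\},&&\V=\B^1_{s,D},&&\W=\B^{-1}_s,&&\nu=\tfrac12+\tfrac3{2s};\\
&L_\bullet=L_N,&&s=m,&&\V=\B^0_m,&&\W=\B^{-2}_m,&&\nu=\tfrac3{2m}.
\end{align*}
In both, $L_\bullet:\V\to\W$ is an isomorphism, and $\V=(L^s,D(A))_{\nu,1}$ for $A=\rho_0^{-1}L_\bullet$. Time norms in Lemmas \ref{l:dg} and \ref{l:aux} are taken over $(0,\infty)$, with only the weights displayed.

\begin{lem}\label{l:dg}
For $k\ge0$, problem \eqref{model} has a unique solution with
$$\|e^{-kt}v\|_{L^1\V}+\|e^{-kt}\rho_0v\|_{L^\infty\W}\le C\big(\|x\|_\W+\|e^{-kt}f\|_{L^1\W}\big).$$
If $x=0$ and $k>0$, then also $\|e^{-kt}v\|_{L^1\V}\le Ck^{\nu-1}\|e^{-kt}f\|_{L^1L^s}$. Every $v\in\V$ satisfies
\begin{equation}\label{int}
\|v\|_{L^s}\le C\|\rho_0v\|_\W^{\nu}\|v\|_\V^{1-\nu}.
\end{equation}
\end{lem}

\begin{proof}
Put $g=L_\bullet^{-1}(\rho_0v)$, so that $v=Ag$. Then \eqref{model} reads $g'+Ag=L_\bullet^{-1}f$ in $\V$. Hence
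\begin{equation}\label{duh}
v(t)=Ae^{-tA}L_\bullet^{-1}x+A\int_0^te^{-(t-\tau)A}L_\bullet^{-1}f(\tau)\,d\tau .
\end{equation}
Notice that $\rho_0$ never has to act as a multiplier on $\W$. The norm of $g$ in $\V$ is equivalent to $\int_0^\infty t^{-\nu}\|Ae^{-tA}g\|_{L^s}dt$. By Fubini's theorem and analyticity,
$$\int_0^\infty\|Ae^{-\tau A}g\|_\V\,d\tau\le C\int_0^\infty t^{1-\nu}\|A^2e^{-tA}g\|_{L^s}\,dt\le C\|g\|_\V .$$
This and the boundedness of $e^{-tA}$ on $\V$ give the first estimate. The second follows from $\|e^{-tA}\|_{L^s\to\V}\le Ct^{-\nu}$. For \eqref{int}, write $v=Ae^{-tA}g+(I-e^{-tA})v$. The two terms are bounded in $L^s$ by $Ct^{\nu-1}\|g\|_\V$ and $Ct^\nu\|v\|_\V$, and we optimise in $t$.
\end{proof}

\begin{lem}\label{l:aux}
For $L_\bullet=L_D$, the function \eqref{duh} satisfies
$$\|v\|_{L^aW^{1,m}}+\|v\|_{L^bL^m}\le C\big(\|x\|_{\B^{-1}_m}+\|f\|_{L^aW^{-1,m}+L^1\B^{-1}_m}\big).$$
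\end{lem}

\begin{proof}
First let $f\in L^1\B^{-1}_m$, and apply Lemma \ref{l:dg} with $s=m$. Since $1-\nu=1/b$, inequality \eqref{int} gives the bound in $L^bL^m$. Combining \eqref{int} with $\|v\|_{W^{1,m}}\le C\|v\|_{L^m}^{1-1/(2\nu)}\|v\|_\V^{1/(2\nu)}$ gives
$$\|v\|_{W^{1,m}}\le C\|\rho_0v\|_\W^{1-1/a}\|v\|_\V^{1/a},$$
hence the bound in $L^aW^{1,m}$.

Now let $x=0$ and $f\in L^aW^{-1,m}$, so that $L_D^{-1}f\in L^aW^{1,m}_0$. By (P5), convolution with $Ae^{-tA}$ is bounded on $L^aL^m$ and on $L^aD(A)$. By complex interpolation it is bounded on $L^aW^{1,m}_0$. Finally, $\|Ae^{-tA}\|_{W^{1,m}_0\to L^m}\le Ct^{-1/2}$ and $1/a-1/b=1/2$. The Hardy--Littlewood--Sobolev inequality gives the bound in $L^bL^m$.
\end{proof}

We turn to the coupled problem
\begin{equation}\label{lin}
\partial_t\M U+\cL U=f,\qquad\M U(0)=x .
\end{equation}
In regime (G) all constants below are uniform for $(\bar\rho,\bar\vt,\rho_0)$ near $(\rho_*,\vt_*,\rho_*)$ in $\R^2\times\B^0_r$.

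\begin{lem}\label{l:cas}
For $k$ large enough, \eqref{lin} has a unique solution in $L^1_{\rm loc}([0,\infty);\D)$, and
\begin{equation}\label{grow}
\int_0^\infty e^{-kt}\|U\|_\D\,dt\le C\Big(\|x\|_\X+\int_0^\infty e^{-kt}\|f\|_\X\,dt\Big).
\end{equation}
There is $c>0$ such that $P(\lambda)=\lambda\M+\cL:\D\to\X$ has a uniformly bounded inverse for $\re\lambda\ge k-c|\operatorname{Im}\lambda|$. The operator $-\cL\M^{-1}$ generates an analytic semigroup $\TT$ on $\X$.
\end{lem}

\begin{proof}
Given $\widehat U$, solve in succession, with the initial value $x$,
\begin{align*}
\partial_t\zeta&=f_1-\bar\rho\dv\widehat w-\gamma\av\widehat\zeta,\\
\partial_t(\rho_0E)+L_NE&=f_3+\tfrac\kappa{c_v}\widehat E-\bar P\dv\widehat w-\gamma\av(\rho_0\widehat E),\\
\MM\dot z&=f_4-\mathcal R\Sigma_0(\widehat U),
\end{align*}
and then
\begin{equation}\label{w0}
\partial_t(\rho_0w^\circ)+L_Dw^\circ=f_2-R\nabla\big(\rho_0E/c_v+\bar\vt\zeta\big)-\rho_0\Lambda\dot z-L\Lambda z .
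\end{equation}
Use $L^1$ norms with weight $e^{-kt}$. Take first $x=0$, $f=0$ and $\widehat U$ of norm one. Then $\zeta$ and $z$ are $O(k^{-1})$, and $\dot z$ is $O(1)$. The source for $E$ is bounded in $L^1L^m$, so $E=O(k^{3/(2m)-1})$ by Lemma \ref{l:dg}. The gradient term in \eqref{w0} is therefore small in $L^1\B^{-1}_r$. The last two terms are bounded in $L^1L^r$, and contribute $O(k^{3/(2r)-1/2})$ to $w^\circ$. Thus $\widehat U\mapsto U$ is a contraction for large $k$. This proves existence and \eqref{grow}. The same estimates on bounded intervals prove uniqueness.

For $f=0$ and $\re\lambda\ge k$, the Laplace transform of $U$ solves $P(\lambda)V=x$ with $\|V\|_\D\le C\|x\|_\X$. If $P(\lambda)V=0$, then $e^{\lambda t}V$ solves \eqref{lin} with $f=0$, and \eqref{grow} forces $V=0$. So $P(\lambda)^{-1}$ is uniformly bounded on this half-plane, and so is $\lambda\M P(\lambda)^{-1}=I-\cL P(\lambda)^{-1}$. A Neumann series extends both bounds to the stated region. Finally, $\M$ is injective with dense range, and $\M P(\lambda)^{-1}=(\lambda+\cL\M^{-1})^{-1}$.
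\end{proof}

\begin{prop}\label{p:lin}
In regime {\rm(L)}, the solution of \eqref{lin} satisfies
\begin{equation}\label{CL}
\|U\|_{\EE_T}+\|\M U\|_{L^\infty\X}\le C_L\big(\|x\|_\X+\|x_2\|_{\B^{-1}_m}+\|f\|_{\FF_T}\big),
\end{equation}
with $C_L$ independent of $T$. The same is true in regime {\rm(G)} for any $\eta$ such that, with the weight $e^{\eta t}$ on $(0,\infty)$,
\begin{equation}\label{L1}
\|U\|_{L^1\D}\le C\big(\|x\|_\X+\|f\|_{L^1\X}\big).
\end{equation}
\end{prop}

\begin{proof}
Extend $f$ by zero beyond $T$. In regime (L), estimate \eqref{L1} on $(0,T)$ follows from \eqref{grow}. In both regimes the equation then bounds $\partial_t\M U$ in $L^1\X$, and hence $\M U$ in $L^\infty\X$. This controls $z$ in $W^{1,1}\cap L^\infty$ and $\zeta$ in $L^aL^m$. It also controls $E$ in $L^aL^m$, by \eqref{int} with $1-\nu=1/a$. The right side of \eqref{w0} is now bounded in $L^aW^{-1,m}+L^1L^m$, and we apply Lemma \ref{l:aux} to $e^{\eta t}w^\circ$. The weight only adds the source $\eta e^{\eta t}\rho_0w^\circ$, which is controlled in $L^1L^m$.
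\end{proof}

\section{The Nonlinear Estimates}\label{s:nl}

\begin{prop}\label{p:nl}
There are $\ep_0,C_N>0$ and a bounded function $\varpi$, with $\varpi(T)\to0$ as $T\to0$, for which the following holds in both regimes. The map $\N$ is real analytic from $\{U\in\EE_T:[U]_T<\ep_0\}$ to $\FF_T$. With $\mathsf k(U)=[U]_T+\varpi(T)\|z\|_{L^\infty}$,
$$\|\N(U)\|_{\FF_T}\le C_N\mathsf k(U)\,[U]_T,\qquad\|D\N(U)\|_{\EE_T\to\FF_T}\le C_N\mathsf k(U).$$
\end{prop}

\begin{proof}
\emph{Coefficients.} The solution of the linear equation \eqref{G} depends analytically on $U\in L^1\D$, with values in the algebra $L^\infty\B^0_r$ taken without weight. Thus $\mathsf a(G)-\mathsf a(I)$, $G^{-\top}-I$, $\Cof G-I$ and $K-\kappa I$ are analytic near $U=0$ and vanish there. Elements of this algebra are multipliers of $\ZZ_T$, and of $L^1\B^{-1}_m$ by (P2).

\emph{Products of velocities.} We have $\|w\|_{\B^0_m}\le C\|w\|_{L^m}^{1-3/m}\|w\|_{W^{1,m}}^{3/m}$ and $\frac{1-3/m}{b}+\frac{3/m}{a}=\frac12$. Therefore
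\begin{equation}\label{sq}
\|w\|_{L^2\B^0_m}+\|z\|_{L^2}\le C[U]_T,\qquad\big\||w|^2\big\|_{L^1\B^0_m}+\big\||w|^2\big\|_{L^aL^m}\le C[U]_T^2 .
\end{equation}
The last bound uses $L^2L^\infty\cdot L^bL^m\subset L^aL^m$. It follows that $\phi$ is $O([U]_T)$ in $L^1\B^0_m\cap L^aL^m$, and that $\Sigma$ is $O([U]_T)$ in $\ZZ_T$. Moreover
$$\Sigma-\Sigma_0=(\mathsf a(G)-\mathsf a(I))\nabla w-R(\rho_0\phi+\bar\vt\zeta)(G^{-\top}-I)+\frac{R}{2c_v}\rho_0|w|^2I$$
is $O([U]_T^2)$ in $\ZZ_T$. Together with (P3), this bounds all terms of $\N$ by $C[U]_T^2$, except for the two which contain the product of $\Sigma$ and $w$.

\emph{The energy flux.} Let $H\in\ZZ_T$, $m/2<s\le3$ and $\beta=m/s-1\in(0,1)$. Interpolation between $L^{m/2}$ and $L^m$ gives
$$\|Hw\|_{L^{s,1}}\le C\|H\|_{L^m}^{\beta}\|H\|_{L^\infty}^{1-\beta}\|w\|_{L^m}.$$
Since $\frac\beta a+1-\beta+\frac1b=\frac32-\frac3{2s}$, H\"older's inequality in time yields
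\begin{equation}\label{flux}
\|Hw\|_{L^kL^{s,1}}\le C\|H\|_{\ZZ_T}\|w\|_{L^bL^m},\qquad\frac2k+\frac3s=3 .
\end{equation}
For $s=3$ we get $k=1$. By (P3), $\Div(\Sigma^\top w)$ is $O([U]_T^2)$ in $L^1\B^{-2}_m$.

\emph{The work on the body.} The trace map $\B^0_r\to L^m(\partial S)$ is compact. Hence, for every $\ep>0$,
$$\|H\|_{L^m(\partial S)}\le\ep\|H\|_{\B^0_r}+C_\ep\|H\|_{L^m}.$$
As $a>1$, this gives $\|H\|_{L^1L^m(\partial S)}\le\varpi(T)\|H\|_{\ZZ_T}$ with $\varpi$ as in the statement. On $\partial S$ we have $|w|\le C|z|$. So $(w\cdot\Sigma n)\delta_{\partial S}$ is bounded in $L^1\B^{-2}_m$ by $C\varpi(T)\|z\|_{L^\infty}[U]_T$.

Each of these estimates concerns a bounded multilinear map with analytic arguments. Analyticity and the bound on $D\N$ follow from the product rule.
\end{proof}

\section{Positive Times and Initial Values}\label{s:pos}

\begin{proof}[End of the proof of Theorem \ref{t:loc}]
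Existence, uniqueness and the bounds on the density and the distance follow from Theorem \ref{t:fix}, Lemma \ref{l:eq} and \eqref{G}.

Let $\N^\lambda$ be defined as $\N$, but with the right side of the equation for $G$ multiplied by $\lambda$. Consider
$$\partial_t\M V+\cL V=(1-\lambda)\cL V+\lambda\N^\lambda(V),\qquad\M V(0)=x_0 .$$
The operator $\cL:\EE_T\to\FF_T$ is bounded. So this is a fixed point equation in $\EE_T$, analytic in $(\lambda,V)$, whose derivative in $V$ at $(1,U)$ has norm at most $1/4$. The implicit function theorem gives an analytic curve $V_\lambda$ with $V_1=U$. Since $V_\lambda(\cdot/\lambda)$ solves \eqref{abs}, uniqueness gives $V_\lambda(t)=U(\lambda t)$ wherever both are defined. Differentiating at $\lambda=1$, we obtain
\begin{equation}\label{ana}
\|t^k\partial_t^kU\|_{\EE_T}\le C^{k+1}k!\qquad(k\ge0).
\end{equation}
Hence $U$ is real analytic from $(0,T)$ to $\D$.

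Fix $t>0$. Now $\Pi$ and $\dv\Pi$ are continuous on $\overline F$, and $w\in C^1(\overline F)$. We may therefore multiply the momentum equation by $w$, apply Green's formula, and subtract the result from the energy equation. This gives
\begin{equation}\label{temp}
\Div(K\nabla\theta)=c_v\rho_0\partial_t\theta-\Pi:\nabla w\in L^\infty .
\end{equation}
The matrix $K$ is close to $\kappa I$ in $\B^0_r$. By a Neumann series, $\kappa-\Div K\nabla$ is invertible both from $\B^0_m$ to $\B^{-2}_m$ and from $W^{1,m}$ to $(W^{1,m'})'$. Thus $\theta(t)\in W^{1,m}$. After the $C^1$ change of variables $X(t)$, equation \eqref{temp} says that $\vt(t)$ is a weak solution of the homogeneous Neumann problem for $\Delta$ in the smooth domain $F(t)$, with a bounded right side. So $\vt(t)\in W^{2,s}(F(t))$ for all $s<\infty$. The other equations of \eqref{NSF} follow from \eqref{G} and \eqref{lag} by the Piola transform.
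\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lor}]
Choose $m$ satisfying \eqref{mr}. Since $L^{3,1}\cdot L^{3,1}\subset L^{3/2,1}$, property (P3) gives \eqref{data}, and gives \eqref{small} for small data. It remains to prove that $w(t)\to u_0$ in $L^2$. The claim about the temperature then follows from $\rho_0E(t)\to\mathcal E_0$. We work in regime (L) with $T$ small.

The function $E$ solves
$$\partial_t(\rho_0E)+L_NE=c_v^{-1}\Div\big((K-\kappa I)\nabla E\big)+\Div g+f,$$
where $g=\Pi^\top w-\frac1{2c_v}K\nabla|w|^2$ and $f=\frac\kappa{c_v}E+(w\cdot\Pi n)\delta_{\partial S}$. By \eqref{flux} with $s$ slightly less than $3$, we have $g\in L^kL^2$ for some $k\in(1,5/4)$. Also $f\in L^1(H^{3/5})'$ and $\mathcal E_0\in L^{3/2}\subset(H^{3/5})'$.

The operator $A=\rho_0^{-1}L_N$ is self-adjoint in $L^2(\rho_0\,dy)$, with form domain $H^1$. Hence $e^{-tA}\rho_0^{-1}$ maps $(H^{3/5})'$ to $H^1$ and to $L^2$, with norms $O(t^{-4/5})$ and $O(t^{-3/10})$. A source in $L^k(H^1)'$ produces a solution in $L^kH^1$, by maximal regularity in Hilbert spaces \cite{dS}. That solution is also in $L^2L^2$, by the bound $t^{-1/2}$ from $(H^1)'$ to $L^2$. So the equation without its first right-hand term has its solution in $L^kH^1\cap L^2L^2$. The Neumann series that restores this term converges both in that space and in $L^1\B^0_m$. Therefore $E\in L^2L^2$. Since $w\in L^bL^m\cap L^2L^\infty\subset L^4L^6$, also $\theta\in L^2L^2$.

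Now $w^\circ$ solves
$$\partial_t(\rho_0w^\circ)+L_Dw^\circ=\dv\big((\mathsf a(G)-\mathsf a(I))\nabla w^\circ\big)+\dv H+h,$$
with $H\in L^2L^2\cap L^1\B^0_r$, $h\in L^1L^\infty$ and initial value $u_0-\Lambda z_0\in L^2$. The corresponding Neumann series converges in $L^1\B^1_r$ and, by the energy estimate, in $L^2H^1\cap C([0,T];L^2)$. This proves the claim.
\end{proof}

\part{Global Existence}

\section{Exponential Stability of the Linear System}\label{s:stab}

\begin{prop}\label{p:stab}
Let $\gamma=1$. There are $\eta,C>0$ such that, for $(\bar\rho,\bar\vt,\rho_0)$ near $(\rho_*,\vt_*,\rho_*)$ in $\R^2\times\B^0_r$,
\begin{equation}\label{dec}
\|\M^{-1}\TT(t)\|_{\X\to\D}\le C(1+t^{-1})e^{-2\eta t},\qquad\|\TT(t)\|_{\X\to\X}\le C,
\end{equation}
and \eqref{L1} holds.
\end{prop}

\begin{proof}
Take first $(\bar\rho,\bar\vt,\rho_0)=(\rho_*,\vt_*,\rho_*)$ and $\re\lambda\ge0$. Parametrise $\D$ by $(\zeta,w^\circ,E,z)$. Up to compact operators, $P(\lambda)$ is the map
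$$(\zeta,w^\circ,E,z)\mapsto\Big(\mathcal S_\lambda(\zeta,w^\circ)+\big(0,\tfrac{R\rho_*}{c_v}\nabla E\big),\ L_NE,\ z\Big).$$
This map is triangular. By (P4), $P(\lambda)$ is Fredholm of index zero.

Suppose $P(\lambda)U=0$. The third equation gives $E\in W^{2,m}_N$. Take the scalar product of the four equations with $R\vt_*\zeta/\rho_*$, $w$, $E/(c_v\vt_*)$ and $z$. The boundary terms cancel, and the coupling terms are purely imaginary. With $L^2$ norms, the real part is
\begin{multline*}
\re\lambda\Big(\frac{R\vt_*}{\rho_*}\|\zeta\|^2+\rho_*\|w\|^2+\frac{\rho_*}{c_v\vt_*}\|E\|^2+\MM z\cdot\overline z\Big)+\int_F\bS(\nabla w):\nabla\overline w\\
+\frac{\kappa}{c_v^2\vt_*}\|\nabla E\|^2+|F|\Big(\frac{R\vt_*}{\rho_*}|\av\zeta|^2+\frac{\rho_*}{c_v\vt_*}|\av E|^2\Big)=0 .
\end{multline*}
So $E=0$, $\av\zeta=0$, and $w$ is a rigid field. As $w$ vanishes on $\partial\Omega$, we get $w=0$ and $z=0$. The second equation gives $\nabla\zeta=0$, whence $\zeta=0$. Thus $P(\lambda)$ is invertible.

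Lemma \ref{l:cas} bounds $P(\lambda)^{-1}$, uniformly in the parameters, on all but a compact part of $\{\re\lambda\ge-1\}$. The operator $P(\lambda):\D\to\X$ is norm continuous in $(\lambda,\bar\rho,\bar\vt,\rho_0)$. Hence, for some $\eta>0$ and all nearby parameters, $P(\lambda)^{-1}$ is uniformly bounded on $\{\re\lambda\ge-2\eta\}$ as well. Integrating $e^{\lambda t}P(\lambda)^{-1}$ along the boundary of the union of the two regions gives the first bound in \eqref{dec}. Use it for $t\ge1$, and \eqref{grow} for $t\le1$, to obtain
$$\int_0^\infty e^{\eta t}\|\M^{-1}\TT(t)x\|_\D\,dt\le C\|x\|_\X .$$
Integrating the equation gives the second bound in \eqref{dec}. Duhamel's formula and Fubini's theorem give \eqref{L1}.
\end{proof}

\section{Proof of Theorem \ref{t:glob}}

Work in regime (G) with $T=\infty$. By \eqref{bars},
$$|\bar\rho-\rho_*|+|\bar\vt-\vt_*|+\|x_0\|_\X+\|j_0\|_{\B^{-1}_m}\le C\delta .$$
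So for small $\delta_0$ Proposition \ref{p:stab} applies, and \eqref{CL} holds. By Proposition \ref{p:nl}, on a small fixed ball of $\EE_\infty$ centred at $0$ the map $\Phi$ satisfies $\|D\Phi\|\le1/4$, while $\|\Phi(0)\|_{\EE_\infty}\le C\delta$. It therefore has a fixed point $U$, and \eqref{CL} gives
\begin{equation}\label{quad}
\|U\|_{\EE_\infty}+\sup_{t}e^{\eta t}\|\M U(t)\|_\X\le C\delta,\qquad\sup_t\|\M U(t)-\TT(t)x_0\|_\X\le C\delta^2 .
\end{equation}
Uniqueness on every bounded interval follows by the continuation argument of Theorem \ref{t:fix}. Lemma \ref{l:eq} turns $U$ into a global solution and gives the bound on the distance. Since $\rho\circ X-\bar\rho=\zeta/\det G$, the first decay estimate follows from \eqref{quad}.

The proof of \eqref{ana} and \eqref{temp} applies unchanged in $\EE_\infty$. Differentiating the fixed point equation once in $\lambda$ gives, more precisely, $\|t\partial_tU\|_{\EE_\infty}\le C\|U\|_{\EE_\infty}$. Hence
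$$\|U(t)\|_\D\le\int_t^\infty\|\partial_tU\|_\D\,d\tau\le C\delta\,t^{-1}e^{-\eta t}.$$
This gives the second decay estimate. \qed

\part{Optimality}

\section{Instability in Larger Spaces}

We prove Theorem \ref{t:sharp}. The data will be perturbations of $(\rho_*,0,\vt_*)$ of size $O(\ep)$ in \eqref{small}, obtained by averaging one profile over $N$ dyadic scales. We choose $t_*$ small, then $\ep$ small, then $N$ large. Constants in $O(\cdot)$ depend on none of these, and $o(1)$ refers to $N\to\infty$. In all cases $\bar\rho\to\rho_*$ and $\bar\vt\to\vt_*$.

Write $\iota f=(f,0,0,0)$, which belongs to $\D$ when $f\in\B^0_r$. Since $\M\iota f=\iota f$, estimate \eqref{dec} gives
\begin{equation}\label{iota}
\|\TT(t)\iota f-\iota f\|_\X\le Ct\|f\|_{\B^0_r}.
\end{equation}
By \eqref{quad}, it suffices to show that the first component of $\TT(t_*)x_0$ is at least $c\ep$ in modulus at some point, with $c>0$ independent of $\ep$ and $N$.

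\subsection{The density}
Choose Cartesian coordinates $x$ with origin on $\partial\Omega$ and inner normal $e_3$ there. Let $d\in C^\infty(\overline F)$ vanish on $\partial F$ and satisfy $\nabla d(0)=e_3$. For large $j$ put
$$H_j=-\frac{4^{-j}}{|x+2^{-j}e_3|},\qquad h_j=\partial_3H_j .$$
These functions are harmonic near $\overline F$, and $h_j(0)=1$. On $\overline F$, by the exterior ball condition,
\begin{equation}\label{Hj}
|\nabla^kH_j|\le C_k2^{j(k-1)}(1+2^j|x|)^{-1-k}.
\end{equation}
Define
$$w_j=d\,\nabla H_j-\frac{3\mu+\alpha}{2(2\mu+\alpha)}\nabla(d^2h_j),\qquad\zeta_j=-\frac{2(3\mu+\alpha)}{R\vt_*}\,d\,\partial_3h_j .$$
Then $w_j=0$ on $\partial F$, and $\dv w_j(0)=-\mu/(2\mu+\alpha)$.

If $d$ were equal to $x_3$, we would have $Lw_j+R\vt_*\nabla\zeta_j=0$. This follows from
$$L(x_3\nabla H_j)=-(3\mu+\alpha)\nabla h_j,\qquad L\nabla(x_3^2h_j)=-(2\mu+\alpha)\nabla(2h_j+4x_3\partial_3h_j).$$
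As $d-x_3=O(|x|^2)$, in general we obtain
$$|Lw_j+R\vt_*\nabla\zeta_j|\le C\sum_{k=1}^4|x|^{k-1}|\nabla^kH_j|\le C(1+2^j|x|)^{-2},$$
which tends to $0$ in $L^r$. By \eqref{Hj}, the functions $\zeta_j$ and $\nabla w_j$ are $O(2^{-3j/r})$ in $L^r$ and $O(2^{j(1-3/r)})$ in $W^{1,r}$. So they are bounded in $\B^0_r$. They tend to $0$ uniformly on $\partial S$, and $w_j\to0$ uniformly on $F$.

Let $Z_N$ and $W_N$ be the averages of $\zeta_j$ and $w_j$ over $N<j\le2N$. Then
$$|Z_N|\le\frac CN\sum_j\frac{2^j|x|}{(1+2^j|x|)^3}\le\frac CN .$$
Take $\rho_0=\rho_*+\ep Z_N$, $u_0=0$ and $\vt_0=\vt_*$. For $V_N=(Z_N,W_N,0,0)$ we have, in $\X$,
$$x_0=\ep\M V_N+o(1),\qquad\cL V_N=\rho_*\,\iota\dv W_N+o(1).$$
Now use $\TT(t)\M V_N=\M V_N-\int_0^t\TT(\tau)\cL V_N\,d\tau$ and \eqref{iota}. The first component of $\TT(t)x_0$ at the origin equals
$$\ep\Big(\frac{\mu\rho_*}{2\mu+\alpha}\,t+O(t^2)\Big)+o(1).$$
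This proves (a).

\subsection{The velocity and the temperature}
Now place the origin at an interior point of $F$, and let $\chi\in C_c^\infty(F)$ equal $1$ near it. Take $0\le g\in C_c^\infty(\{1<|x|<2\})$ with $\int g/(4\pi|x|)=1$. Put
$$g_N=\frac1N\sum_{N<j\le2N}4^jg(2^jx),\qquad\psi_N=\frac1{4\pi|x|}*g_N,\qquad\Psi_N=\frac{|x|}{8\pi}*g_N .$$
Then $-\Delta\psi_N=g_N$, $\Delta\Psi_N=\psi_N$ and $\psi_N(0)=1$. The function $g_N$ is supported in $\{4^{-N}\le|x|\le2^{-N}\}$ and bounded by $CN^{-1}|x|^{-2}$. With the Sobolev inequality in Lorentz spaces, this gives
$$\|g_N\|_{L^{3/2,s}}+\|\nabla(\chi\psi_N)\|_{L^{3,s}}\le CN^{1/s-1}\qquad(1\le s\le\infty).$$
Since $\|g_N\|_{L^1}\to0$, the functions $\psi_N$ and $\Psi_N$ tend to $0$ with all derivatives, locally uniformly away from the origin. Also $\nabla\Psi_N\to0$ uniformly. By (P3), $\chi\psi_N$ is bounded in $\B^0_m\subset L^\infty$, so it tends to $0$ in $L^m$.

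Let $V_N=(0,\ \beta\nabla(\chi\Psi_N),\ \beta'\chi\psi_N,\ 0)$ with constants $\beta,\beta'$. Then $\M V_N\to0$ in $\X$, and
$$\cL V_N=\Big(\rho_*\beta\chi\psi_N,\ \Big(\frac{R\rho_*}{c_v}\beta'-(2\mu+\alpha)\beta\Big)\nabla(\chi\psi_N),\ \frac\kappa{c_v}\beta'g_N,\ 0\Big)+o(1).$$
In the two cases we choose
\begin{align*}
\text{(b)}\quad&u_0=\ep\nabla(\chi\psi_N),&&\beta'=0,&&\beta=-\frac{\rho_*}{2\mu+\alpha};\\
\text{(c)}\quad&\vt_0=\vt_*+\ep g_N,&&\beta'=\frac{c_v^2\rho_*}{\kappa},&&\beta=\frac{R\rho_*\beta'}{c_v(2\mu+\alpha)}.
\end{align*}
In case (b), $|u_0|^2\to0$ in $L^{3/2,1}$, because $u_0\to0$ in $L^{3,2}$. So in both cases
$$x_0=\ep\cL V_N-\ep\rho_*\beta\,\iota(\chi\psi_N)+o(1).$$
For fixed $t>0$, estimate \eqref{dec} shows that $\TT(t)\cL V_N=\cL\M^{-1}\TT(t)\M V_N\to0$. By \eqref{iota}, the first component of $\TT(t)x_0$ at the origin is $-\ep(\rho_*\beta+O(t))+o(1)$. Since $\beta\ne0$, this proves (b) and (c). \qed

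\section{The Range of Exponents for Strong Solutions}

We prove Theorem \ref{t:pq}. Write $\mathbb W=L^pW^{2,q}\cap W^{1,p}L^q$; time norms in this section carry no weight. We have $\mathbb W\subset L^\infty B^{2-2/p}_{q,p}$. By interpolation, $\mathbb W$ embeds in $L^{2p}B^{2-1/p}_{q,1}\subset L^{2p}W^{1,q}$, and in $L^{p_1}W^{1,\infty}$ for some $p_1>p$. In particular
\begin{equation}\label{emb}
\mathbb W\subset L^{2p}W^{1,2q}\qquad\text{if }\ \tfrac2p+\tfrac3q\le2 .
\end{equation}

\subsection{Short times}
We adapt the cascade of \cite{HMTT}, on the fixed interval $(0,1)$. Let $\mathbf 1_T$ be the indicator function of $(0,T)$. Given $(w,\theta,z)\in\mathbb W\times\mathbb W\times W^{1,p}$, define $G$ by $\partial_tG=\mathbf 1_T(\nabla w-[\omega]G)$ and $G(0)=I$. Put $g=(K-\kappa I)\nabla\theta$. With the given initial values, solve
\begin{align*}
\MM\dot z'&=-\mathbf 1_T(\Gamma(z)+\mathcal R\Pi),\\
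\rho_0\partial_tw'+Lw'&=\mathbf 1_T\big(\dv(\Pi-\bS(\nabla w))-\rho_0\,\omega\times w\big),&w'&=\Lambda z'\ \text{ on }\partial F,\\
c_v\rho_0\partial_t\theta'-\kappa\Delta\theta'&=\dv g+\mathbf 1_T\Pi:\nabla w,&\kappa\partial_n\theta'&=-g\cdot n\ \text{ on }\partial F .
\end{align*}
We use \cite[Theorem 2.3]{DHP2} and the trace theorem for anisotropic spaces \cite[Chapter 6]{PS}. Together they say that, for compatible initial values in $B^{2-2/p}_{q,p}$, the solutions are bounded in $\mathbb W$ by those values, by $z'$ in $W^{1,p}$, by the sources in $L^pL^q$, and by $g$ in
$$\mathbb G=H^{1/2,p}L^q\cap L^pW^{1,q}.$$
Also $\nabla:\mathbb W\to\mathbb G$ is bounded.

On bounded sets, $G-I$ is $O(T^{1/p'})$ in $L^\infty W^{1,q}$ and $O(1)$ in $W^{1,p}W^{1,q}$. The same bounds hold for its Lipschitz constants. Interpolating between $L^pL^q$ and $W^{1,p}L^q$, we see that multiplication by $K-\kappa I$ has norm $O(T^{1/(2p')})$ on $\mathbb G$. By these facts and the embeddings above, every right-hand term other than $\Pi:\nabla w$ is bounded, together with its Lipschitz constant, by a positive power of $T$.

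The term $\Pi:\nabla w$ is quadratic in $(\nabla w,\theta)$, with coefficients that are smooth functions of $G$. Consider the ball of radius $\ep$ around the solution with zero right sides. By \eqref{emb}, on this ball $(\nabla w,\theta)$ has norm at most $C\ep+o(1)$ in $L^{2p}(0,T;L^{2q})$, as $T\to0$. So for small $\ep$, and then small $T$, the map is a contraction of the ball.

Its fixed point is a $(p,q)$-strong solution on $(0,T)$. It has the regularity of Definition \ref{def}, by \eqref{emb} and $B^{2-2/p}_{q,p}\subset L^m$. Adding the kinetic energy identity shows that it solves \eqref{lag}. It therefore coincides with the solution of Theorem \ref{t:loc}.

\subsection{Large times}
Let $\delta\le\delta_1$, with $\delta_1$ small in terms of $q$, so that $\|G-I\|_{L^\infty\B^0_r}\le C\delta_1$. Fix $t_0>0$ in the interval just obtained, so that $G(t_0)\in W^{1,q}$. Constants multiplying $\delta_1$ below are independent of $t_0$ and of the data. By \eqref{ana},
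$$\mathfrak m(t):=\|U(t)\|_\D+\|\partial_tU(t)\|_\D\le Ce^{-\eta t}\qquad(t\ge t_0).$$
The Neumann series used after \eqref{temp} also converges in $W^{1,q}$. Thus $\phi$ is continuous with values in $W^{1,q}$, and $\|\phi\|_{W^{1,q}}\le C\mathfrak m$.

For a matrix field $\widetilde G$ close to $I$ in $\B^0_r$, let $W(t,\widetilde G)$ solve
$$\dv\big(\mathsf a(\widetilde G)\nabla W-R\rho_0\theta(t)\widetilde G^{-\top}\big)=\rho_0(\partial_tw+\omega\times w)(t),\qquad W=\Lambda z(t)\ \text{ on }\partial F .$$
The Neumann series for $W$ converges in $\B^1_r$. If $\widetilde G\in W^{1,q}$, it also converges in $W^{2,q}$, because
\begin{equation}\label{tame}
\|f_1f_2\|_{W^{1,q}}\le C\big(\|f_1\|_{L^\infty}\|f_2\|_{W^{1,q}}+\|f_2\|_{L^\infty}\|f_1\|_{W^{1,q}}\big).
\end{equation}
In both settings $W$ is continuous in $t$ and Lipschitz in $\widetilde G$ on bounded sets. Now $w=W(t,G)$, so $G$ solves the ordinary differential equation $\dot G=\nabla W(t,G)-[\omega]G$. Apply the Cauchy--Lipschitz theorem in $\B^0_r$ and in $W^{1,q}$. It shows that $G$ stays in $W^{1,q}$, and $w$ in $W^{2,q}$, for as long as $Y(t)=\|\rho_0\|_{W^{1,q}}+\|G(t)\|_{W^{1,q}}$ stays bounded.

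Write the momentum equation as
$$L_Dw^\circ+R\bar\vt\nabla\zeta=\dv H-\rho_0(\partial_tw+\omega\times w)-L\Lambda z,\qquad H=\Sigma-\bS(\nabla w)+R\bar\vt\zeta I .$$
By \eqref{tame},
$$\|H\|_{W^{1,q}}+\|\N_1\|_{W^{1,q}}\le C\delta_1\big(\|w\|_{W^{2,q}}+\|\zeta\|_{W^{1,q}}\big)+C\mathfrak mY .$$
Put $\mathcal T=-\bar P\dv L_D^{-1}\nabla$. Elliptic regularity and the equation for $\zeta$ give
$$\|w\|_{W^{2,q}}\le C\|\zeta\|_{W^{1,q}}+C\mathfrak mY,\qquad\|\partial_t\zeta+\mathcal T\zeta\|_{W^{1,q}}\le C\delta_1\|\zeta\|_{W^{1,q}}+C\mathfrak mY .$$
The operator $\mathcal T$ is bounded on $W^{1,q}_\sharp$. By (P4), $\lambda+\mathcal T$ is invertible for $\re\lambda\ge0$, so $e^{-t\mathcal T}$ decays exponentially. For small $\delta_1$, Gr\"onwall's lemma yields $\eta_1>0$ with
$$\|\zeta(t)\|_{W^{1,q}}\le Ce^{-\eta_1(t-t_0)}+C\int_{t_0}^te^{-\eta_1(t-\tau)}\mathfrak mY\,d\tau .$$
Integrating the equation for $G$, we deduce $Y(t)\le C+C\int_{t_0}^t\mathfrak mY\,d\tau$. As $\mathfrak m$ is integrable, $Y$ is bounded for all time. Hence $\zeta$ and $w$ decay exponentially in $W^{1,q}$ and $W^{2,q}$. Elliptic regularity for \eqref{temp}, on the uniformly smooth domains $F(t)$, gives $\|\phi\|_{W^{2,q}}\le C\mathfrak m$. The time derivatives of $w$, $\theta$ and $z$ are bounded by $C\mathfrak m$. This proves (i).

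\subsection{Failure beyond the critical line}
Let $2/p+3/q>2$, and choose $\beta$ with
$$2-\frac2p-\frac3q<\beta<1-\frac1p-\frac3{2q}.$$
Then $\beta<0$. Take $\rho_0=\rho_*$, $\vt_0=\vt_*$, $z_0=0$ and $u_0=\ep\chi(y)|y-y_0|^\beta e_1$, where $\chi\in C_c^\infty(F)$ equals $1$ near $y_0$. Then $u_0\in B^{2-2/p}_{q,p}$, but $u_0\notin B^{1-1/p}_{2q,2p}$.

Suppose that a $(p,q)$-strong solution exists. After shortening $T$, the matrix $G$ is close to $I$ in $L^\infty W^{1,q}$. The temperature equation gives $\Pi:\nabla w\in L^pL^q$. Since $\mu>0$ and $\alpha+\frac23\mu>0$,
$$\Pi:\nabla w\ge c\,\big|\nabla w\,G^{-1}+(\nabla w\,G^{-1})^\top\big|^2-C\theta^2 .$$
Moreover $\theta\in L^{2p}W^{1,q}\subset L^{2p}L^{2q}$. Hence the symmetric part of $\nabla w\,G^{-1}$ is in $L^{2p}L^{2q}$. By Korn's inequality and the smallness of $G-I$, we get $w\in L^{2p}W^{1,2q}$. The momentum equation then gives $\partial_tw\in L^{2p}W^{-1,2q}$. The trace theorem forces
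$$u_0\in(W^{-1,2q},W^{1,2q})_{1-\frac1{2p},2p}=B^{1-1/p}_{2q,2p},$$
a contradiction. This proves (ii). \qed

\end{document}
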